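\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fq}{\mathfrak q}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Undecidability of the Poisson linearization problem\\[1mm]
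and deformations of enveloping algebras}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Lie algebra $\g$ is nondegenerate, in Weinstein's sense, if every Poisson structure that vanishes at a point with linear part $\g$ can be linearized there. We prove that no algorithm decides whether a Lie algebra is formally, or analytically, nondegenerate. This holds already for solvable Lie algebras with rational structure constants and of any fixed, sufficiently large dimension. To an integer polynomial $P$ we attach a solvable Lie algebra whose second Poisson cohomology, in polynomial degrees at least two, has a basis indexed by the nonzero solutions of $P=0$ in natural numbers. Each solution gives a polynomial Poisson structure that cannot be linearized. If there is no solution, the Lie algebra is analytically nondegenerate. The same algebras show that it is undecidable whether $\U\g$ has formal deformations other than those coming from deformations and central extensions of $\g$.
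\end{abstract}

\noindent\textbf{Keywords}: Poisson structure, linearization, enveloping algebra, deformation, cohomology, Hilbert's tenth problem.

\noindent\textbf{AMS classification 2020}: 53D17, 17B56, 16S30, 16S80, 03D35.

\tableofcontents

\section{Introduction}

At a zero of a Poisson structure, the terms of order one are the structure constants of a Lie algebra $\g$. Weinstein \cite{Wei} called $\g$ \emph{nondegenerate} if the terms of higher order can always be removed by a change of coordinates, and raised the problem of finding the Lie algebras with this property. Semisimple Lie algebras are nondegenerate in the formal category \cite{Wei} and, by a theorem of Conn \cite{Conn1}, in the analytic category. Those of compact type are nondegenerate in the smooth category \cite{Conn2,CF}. Other known cases include algebras of small dimension \cite{Duf} and the affine algebras $\mathfrak{gl}(m)\ltimes\K^m$ \cite{DZ1}. For general $\g$, Zung \cite{Zung} showed that the part of an analytic bracket involving a Levi factor can be linearized. Accounts of the problem are given in \cite{FM}, \cite[Ch.~4]{DZ2} and \cite{Bur}.

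The problem has an associative counterpart. Bordemann, Makhlouf and Petit \cite{BMP} set out to characterize the \emph{strongly rigid} Lie algebras, those whose enveloping algebra $\U\g$ has no nontrivial formal deformation. They exhibited three sources of deformations of $\U\g$: deformations of $\g$, scalar $2$-cocycles of $\g$, and nonlinear polynomial deformations of the Poisson structure of $\g^*$. The first two are finite-dimensional questions. The third involves all the groups $H^2(\g,S^k\g)$ with $k\ge2$, and it has been treated example by example (see also \cite{GR}).

In both settings one would like a criterion that can be tested on the structure constants of $\g$. The aim of this article is to prove that there is none. The main results are the following.
\begin{enumerate}
\item From $P\in\Z[m_1,\dots,m_\nu]$ one can compute a solvable Lie algebra $\g_P$ with rational structure constants, and an integer $M\ge2$, such that for all $k\ge2$
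\[
\dim H^2(\g_P,S^k\g_P)=\#\{m\in\N^\nu:\ P(m)=0,\ M(m_1+\dots+m_\nu)=k\}.
\]
See Theorem \ref{T:count}.
\item The following are equivalent (Theorem \ref{T:main}): $P$ has no zero in $\N^\nu\setminus\{0\}$; $\g_P$ is formally nondegenerate; $\g_P$ is analytically nondegenerate; every deformation of $\U\g_P$ comes from the first two sources above.
\item In every sufficiently large dimension, each of these three properties of a solvable Lie algebra is algorithmically undecidable. So is the finiteness of the dimension of the Hochschild group $HH^2(\U\g,\U\g)$. See Corollary \ref{C:undec}.
\item If ZFC is consistent, there is a nondegenerate Lie algebra whose nondegeneracy ZFC cannot prove. There is also one whose nondegeneracy is equivalent to the Riemann hypothesis. See Corollary \ref{C:zfc}.
\end{enumerate}
The results concern the formal and analytic categories, over $\mathbb R$ or $\mathbb C$. They do not settle the decidability of smooth nondegeneracy, nor that of strong rigidity itself: the algebras $\g_P$ always have nontrivial scalar $2$-cocycles.

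Arithmetic has entered linearization theory before, through resonances between eigenvalues \cite{Duf}. Those are linear equations in the exponents of a monomial. Here arbitrary polynomial equations in the exponents occur. The device of replacing $P$ by the operator $P(z_1\partial_{z_1},\dots,z_\nu\partial_{z_\nu})$ is known from undecidability results for differential equations \cite{Adl,DL}. The difficulty is to make the kernel of this operator equal to \emph{all} of the nonlinear second Poisson cohomology of a finite-dimensional Lie algebra. To remove the unwanted classes we prove a general result, Theorem \ref{T:elim}: the variables of any algebraic Lie algebra can be eliminated from the coefficients by adjoining a suitable nilpotent ideal. Its last step is a Poincar\'e lemma, as in the computation for the affine algebras in \cite[\S3.5]{BMP}. The convergence proof is a Newton scheme of the kind used by Conn \cite{Conn1}.

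Section 2 fixes the definitions. Section 3 proves the elimination theorem. Section 4 constructs $\g_P$ and computes its cohomology. Section 5 treats enveloping algebras. Section 6 treats linearization and draws the consequences.

\section{Generalities}

Throughout, $\K$ is $\mathbb R$ or $\mathbb C$, and $\N$ contains $0$. All constructions are defined over $\Q$.

\begin{enumerate}
\item Let $\g$ be a finite-dimensional Lie algebra. We regard $S\g$ as the algebra of polynomials on $\g^*$, with the linear Poisson bracket $\{\ ,\ \}$, whose bivector is denoted by $\pi_0$. Cochains in $C^p(\g,S\g)$ are polynomial $p$-vector fields. The Chevalley--Eilenberg differential $d$ is, up to sign, the Schouten bracket with $\pi_0$, and it preserves the polynomial degree. For $1$-cochains $\sigma,\tau$ and a $2$-cochain $q$ we have
\begin{align*}
d\sigma(u,v)&=\{u,\sigma v\}-\{v,\sigma u\}-\sigma[u,v],\\
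dq(u,v,w)&=\textstyle\sum_{\rm cyc}\big(\{u,q(v,w)\}+q(u,[v,w])\big),\\
(\sigma\wedge\tau)(u,v)&=\sigma(u)\tau(v)-\sigma(v)\tau(u),\\
(\sigma\wedge q)(u,v,w)&=\textstyle\sum_{\rm cyc}\sigma(u)\,q(v,w).
\end{align*}
Symmetrization identifies the $\g$-modules $S\g$ and $\U\g$, and by \cite[Ch.~XIII]{CE}
\begin{equation}\label{E:CE}
HH^2(\U\g,\U\g)\cong\bigoplus_{k\ge0}H^2(\g,S^k\g).
\end{equation}

\item We use the following form of Weinstein's definition.
\begin{defi}
The Lie algebra $\g$ is \emph{formally} (resp.\ \emph{analytically}) \emph{nondegenerate} if every formal (resp.\ convergent) Poisson structure $\pi_0+B$ on $\g^*$, with $B$ of order at least $2$ at the origin, is carried to $\pi_0$ by a formal (resp.\ convergent) change of coordinates fixing the origin.
\end{defi}
The next lemma is standard.
\begin{lemma}\label{L:nonlin}
Let $\gamma\in C^2(\g,S^k\g)$, $k\ge2$, be a cocycle that is not exact and satisfies $[\gamma,\gamma]=0$. Then $\pi_0+\gamma$ is a Poisson structure that is not formally linearizable.
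\end{lemma}
\begin{proof}
The first assertion is clear. Suppose $\Psi^*(\pi_0+\gamma)=\pi_0$. The linear part of $\Psi$ preserves $\pi_0$, so we may assume $\Psi=\id+X+\cdots$ with $X$ homogeneous of degree $j\ge2$, possibly zero. If $j<k$, the terms of degree $j$ give $L_X\pi_0=0$. Composing $\Psi$ with the flow of $-X$ then raises $j$. When $j=k$ we obtain $\gamma=-L_X\pi_0$, a contradiction.
\end{proof}

\item Let $A=(\U\g[[t]],*)$ be a formal associative deformation of $\U\g$, with unit $1$. A \emph{lift} is a linear map $\iota:\g\to A$ that reduces modulo $t$ to the inclusion.
\begin{defi}
The deformation $A$ is \emph{affine} if, for some lift $\iota$, the submodule $(\K1\oplus\iota\g)[[t]]$ is closed under commutators.
\end{defi}
By the Poincar\'e--Birkhoff--Witt theorem, this says that $A$ is the completed enveloping algebra of a deformation of $\g$, twisted by a scalar $2$-cocycle as in \cite{Sri}. The two families of deformations in \cite[\S4]{BMP} are affine.

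\item Let $V$ be a vector space with a basis. For $f\in SV$ let $|f|$ be the sum of the absolute values of its coefficients. A series $\sum f_k$, with $f_k\in S^kV$, is \emph{moderate} if $|f_k|$ is bounded by a polynomial in $k$. The symbol $\A(V)$ denotes either $SV$ or the space of moderate series. Statements involving $\A$ hold for both meanings, and $\A(V)_{\ge2}$ is the part of order at least $2$.

Moderate series are stable under partial derivatives, multiplication by a coordinate, and diagonal operators with bounded eigenvalues in the monomial basis. Therefore two usual homotopies remain available.
\begin{enumerate}
\item The Poincar\'e lemma holds for forms with coefficients in $\A$, also when some variables are parameters.
\item Suppose an element $h$ of a Lie algebra acts diagonally on the monomial cochains, with rational eigenvalues of bounded denominator. Then the subcomplex of $h$-weight zero computes the cohomology, because $i_hL_h^{-1}$ contracts its complement.
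\end{enumerate}

\item We use the theorem of Davis, Putnam, Robinson and Matiyasevich in the following form \cite{Mat}. For every recursively enumerable set $\Sigma\subset\N$ there is an integer polynomial $P(a,m_1,\dots,m_\nu)$ such that $a\in\Sigma$ if and only if $P(a,\cdot)$ has a zero in $\N^\nu$.
\end{enumerate}

\section{Elimination of variables by a nilpotent ideal}

\begin{theorem}\label{T:elim}
Let $L\subset GL(E)$ be an algebraic group defined over $\Q$, with Lie algebra $\fl$. There exist a two-step nilpotent Lie algebra $\n$ on which $L$ acts rationally by automorphisms, an abelian algebra $\ft$ of diagonal derivations of $\n$ with integral weights and commuting with $L$, and a finite-dimensional rational $L$-module $J$, with the following property.

Let $V$ be any finite-dimensional $\fl$-module, viewed as an abelian Lie algebra on which $\ft$ acts trivially, and put $\g=(\fl\times\ft)\ltimes(V\times\n)$. Then, as $\fl$-modules,
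\[
H^0(\n,\A(\g))_0=\A(V),\quad H^1(\n,\A(\g))_0=0,\quad H^2(\n,\A(\g))_0=\A(V)\otimes J.
\]
The subscript $0$ denotes $\ft$-weight zero, and $S^kV\otimes J$ has polynomial degree $k+1$.
\end{theorem}

The basis of $\g$ is understood to be a union of bases of $\fl,\ft,V,\n$ consisting of $\ft$-weight vectors. The proof occupies this section.

\subsection{Algebraic Lie algebras as normalizers}

We start with a variant of Chevalley's theorem on stabilizers. The normalizer of a subspace $R\subset\End F$ is the set of $\delta\in\End F$ with $[\delta,R]\subset R$. If $g$ is invertible, the normalizer of $\K g$ is the centralizer of $g$, because $g^{-1}[\delta,g]$ has trace zero.

\begin{lemma}\label{L:norm}
There are a rational $L$-module $F_0$ and finitely many $L$-stable subspaces $R'_j\subset\End F_0$ such that $\fl\oplus\K\,\id$ embeds in $\End F_0$ as the common normalizer of the $R'_j$.
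\end{lemma}
\begin{proof}
Let $I$ be the ideal of polynomials on $\End E$ vanishing on $L$. Choose $D\ge1$ such that $I$ is generated in degrees at most $D$. Let $F_0$ be the space of polynomials of degree at most $D$, with $L$ acting by right translation. Then $\fl$ acts faithfully and kills the constants, so it contains no nonzero scalar. Take the following subspaces:
\begin{itemize}
\item the lines $\K(\lambda+c_\lambda\id)$, where $\lambda$ runs through a basis of the infinitesimal left multiplications and $c_\lambda\in\Q$ makes the operator invertible;
\item the span of the first-order partial derivatives;
\item $\Hom(F_0,I\cap F_0)$.
\end{itemize}
They are $L$-stable. Let $\delta$ normalize all of them. It commutes with all left multiplications, including the Euler operator, so it preserves degrees. There are a linear vector field $\xi$ and a scalar $c$ such that $\delta-\xi-c$ commutes with the partial derivatives and kills the constants. By induction on the degree, $\delta=\xi+c$. Since $\xi$ commutes with left multiplications, it is right multiplication by some $X\in\End E$. Finally, $\xi$ preserves $I\cap F_0$, hence $I$. So it is tangent to $L$ at the identity, and $X\in\fl$.
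\end{proof}

Let $U=\K^{12}$, with trivial action of $L$. Put $g_0=\id_U$, and let $g_1,g_2$ be invertible rational matrices that generate the algebra $\End U$. Put $F=F_0\otimes U$. We call \emph{labels} the subspaces
\[
R'_j\otimes g_0,\qquad \K\,\id\otimes g_i\quad(i=0,1,2)
\]
of $\End F$. Their common normalizer is again $\fl\oplus\K\,\id$.

\subsection{The Lie algebra $\n$}\label{S:graph}

Start with the square grid on $(\Z/\ell)^2$, with $\ell$ even and large. Its vertices are even or odd according to the sum of their coordinates. Give each grid edge the label $\K\,\id_F$. Add further labelled edges, called \emph{chords}, each joining an even vertex to an odd one, so that:
\begin{itemize}
\item every label occurs on at least two chords;
\item the endpoints of all the chords, together with two further vertices $p_1,p_2$, are at mutual grid distance at least $10$.
\end{itemize}
Let $\Gamma$ be the resulting bipartite graph. Let $\Gamma_p$ be obtained from it by deleting the vertex $p$ and its neighbours. Each of the graphs
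\begin{equation}\label{E:sub}
\Gamma,\qquad\Gamma_p,\qquad\Gamma_{p_1}\cap\Gamma_{p_2}
\end{equation}
is connected by its grid edges and carries every label. Every edge of $\Gamma$ lies in $\Gamma_{p_1}$ or in $\Gamma_{p_2}$.

Let $F_s$ be a copy of $F$ if $s$ is even, and of $F^*$ if $s$ is odd. For an edge $e=st$ with label $R_e$, where $s$ is even, put $Z_e=R_e^*$ and define
\[
[v,w]=\big(r\mapsto\langle rv,w\rangle\big)\in Z_e,\qquad v\in F_s,\ w\in F_t.
\]
With all other brackets zero, apart from those given by antisymmetry, we get a two-step nilpotent Lie algebra
\[
\n=\n_1\oplus\n_2,\qquad\n_1=\bigoplus_sF_s,\qquad\n_2=\bigoplus_eZ_e=[\n,\n].
\]
It is a version, with vector spaces at the vertices, of the graph algebras of \cite{DM}. Let $K_e$ be the kernel of $F_s\otimes F_t\to Z_e$.

For a vertex $p$, let $\eps_p$ be the derivation that is the identity on $F_p$ and on the $Z_e$ with $p\in e$, and zero on the other summands. Let $\ft$ be the span of the $\eps_p$, and put $\fd=\fl\times\ft$. This algebra acts faithfully on $\n_1$. We call the eigenvalue of $\sum_p\eps_p$ on $S\n$ the \emph{height}. Write
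\[
\cC^{i,k}=C^i(\n,S^k\n)_0,\qquad H^{i,k}=H^i(\n,S^k\n)_0,\qquad J=H^{2,1}.
\]
The complex $\cC=\bigoplus\cC^{i,k}$ is finite-dimensional, and
\[
\cC^{1,1}=\bigoplus_s\End F_s\oplus\bigoplus_e\End Z_e,\qquad
\cC^{2,1}=\bigoplus_{e=st}\Hom(F_s\otimes F_t,Z_e).
\]
For $\sigma\in\cC^{1,1}$, the restriction of $d\sigma$ to $K_{st}$ depends only on the components $\sigma_s$ and $\sigma_t$. An element of $\cC^{2,1}$ that vanishes on every $K_e$ is the coboundary of an element of $\bigoplus\End Z_e$.

\begin{lemma}\label{L:der}
Let $\Gamma'$ be one of the graphs \eqref{E:sub}. If $d\sigma$ vanishes on $K_e$ for every edge $e$ of $\Gamma'$, then $\sigma$ agrees at the vertices of $\Gamma'$ with an element of $\fd$. In particular $H^{1,1}=\fd$.
\end{lemma}
\begin{proof}
For $e=st$ with $s$ even, the condition says that $r\sigma_s+\sigma_t^{T}r\in R_e$ for all $r\in R_e$. The grid edges show that there is one $\delta\in\End F$ such that, up to scalars, $\sigma_s=\delta$ at even vertices and $\sigma_t=-\delta^T$ at odd vertices. The chords show that $\delta$ normalizes every label. Hence $\delta\in\fl\oplus\K\,\id$.
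\end{proof}

\begin{lemma}\label{L:quad}
Let $i\le2$, and let $B\subset S\n$ be a $\ft$-stable $\n$-submodule all of whose heights exceed $i$. Then $H^i(\n,B)_0=0$. In particular $H^{i,k}=0$ for $k>i$.
\end{lemma}
\begin{proof}
Filter $B$ by height. The quotients are trivial modules, and only finitely many of them occur in weight zero. So it suffices to show that every scalar $i$-cocycle lies in $\Lambda^i\n_1^*$. This is clear for $i\le1$. Since $d:\n_2^*\to\Lambda^2\n_1^*$ is injective, $d$ is injective on $\Lambda^2\n_2^*$. It remains to prove that $d:\n_1^*\otimes\n_2^*\to\Lambda^3\n_1^*$ is injective.

Decompose by $\ft$-weights and view the labels as spaces of bilinear forms. As $\Gamma$ has no triangle, a nonzero weight vector in the kernel gives a path $p,s,t$, possibly with $t=p$, and a nonzero trilinear form on $F_p\times F_s\times F_t$ in
\[
(F_p^*\otimes R_{st})\cap(R_{ps}\otimes F_t^*).
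\]
On the factors $U$ and $U^*$ this requires an equality $\alpha\otimes g_j=g_{j'}\otimes\beta$ with nonzero linear forms $\alpha,\beta$. With respect to the first variable, the left side has rank $1$ and the right side has rank $12$. This is impossible.
\end{proof}

\begin{lemma}\label{L:inj}
The product map $\Lambda^i\fd\to H^{i,i}$ is injective for $i\le3$.
\end{lemma}
\begin{proof}
Since $\dim U=12$, we can choose independent $a_1,a_2,a_3\in U$ and independent $a_1^*,a_2^*,a_3^*\in U^*$ that vanish on all nine vectors $g_ja_{j'}$. Let $Y_j\subset\n_1$ be the sum of the spaces $F_0\otimes a_j$ at even vertices and $F_0^*\otimes a_j^*$ at odd vertices. The $Y_j$ are independent faithful $\fd$-modules, and they commute with each other in $\n$.

On $Y_1\times\dots\times Y_i$ a coboundary therefore takes values in the ideal of $S\n$ generated by $\n_2$. An element of $\Lambda^i\fd$ takes values in $Y_1\cdots Y_i\cong Y_1\otimes\dots\otimes Y_i$, through the injection $\Lambda^i\fd\subset\fd^{\otimes i}\to\End Y_1\otimes\dots\otimes\End Y_i$. So it is a coboundary only if it is zero.
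\end{proof}

\subsection{Quadratic cochains}

\begin{prop}\label{P:key}
The product map $\Lambda^2\fd\to H^{2,2}$ is surjective, and the product map $\fd\otimes J\to H^{3,2}$ is injective.
\end{prop}
\begin{proof}
Let $(X_i)$ be a basis of $\fl$. Consider a pair consisting of $q\in\cC^{2,2}$ and $\Phi=\sum_iX_i\otimes\psi_i+\sum_p\eps_p\otimes\varphi_p\in\fd\otimes\cC^{2,1}$, such that
\begin{equation}\label{E:key}
dq=\sum_iX_i\wedge\psi_i+\sum_p\eps_p\wedge\varphi_p .
\end{equation}
This equation is preserved by the \emph{moves}
\[
(q,\Phi)\mapsto(q+X\wedge\sigma,\ \Phi-X\otimes d\sigma),\qquad(q,\Phi)\mapsto(q+d\tau,\ \Phi),
\]
where $X\in\fd$, $\sigma\in\cC^{1,1}$ and $\tau\in\cC^{1,2}$. We claim that moves reduce every such pair to $(0,0)$. The claim shows that $\Phi\in\fd\otimes d\cC^{1,1}$, which is the injectivity. If $\Phi=0$, it shows that $q$ is cohomologous to the image of an element of $\fd\otimes\ker(d|_{\cC^{1,1}})=\fd\otimes\fd$, which is the surjectivity.

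The restriction of $q$ to $\Lambda^2\n_1$ has components
\[
q_{ps}\in\End F_p\otimes\End F_s\quad(p\ne s),\qquad q_{ss}:\Lambda^2F_s\to S^2F_s,
\]
and $q_{sp}=-q_{ps}^{21}$, where $21$ denotes the exchange of factors. If $\sigma$ is supported on $F_s$, the move with $\eps_p\wedge\sigma$ changes only the components indexed by $\{p,s\}$, and it leaves the $\psi_i$ unchanged. For $p\neq s$, such moves add to $q_{ps}$ any element of $1\otimes\End F_s+\End F_p\otimes1$. We call them \emph{local moves}.

\smallskip\noindent\emph{Step 1: removing the $\psi_i$.}
Fix $p$, and complete the operators $1,X_i$ to a basis $(A_\alpha)$ of $\End F_p$. For $s\in\Gamma_p$ write $q_{ps}=\sum_\alpha A_\alpha\otimes\sigma^\alpha_s$. Evaluating \eqref{E:key} on $F_p\otimes K_e$, for an edge $e$ of $\Gamma_p$, gives
\begin{equation}\label{E:far}
-\sum_\alpha A_\alpha\otimes d\sigma^\alpha=\sum_iX_i\otimes\psi_i+1\otimes\varphi_p\qquad\text{on }K_e.
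\end{equation}
Thus each $\psi_i$ agrees with some $d\sigma$ on the $K_e$ with $e$ in $\Gamma_p$. By Lemma \ref{L:der}, the primitives obtained for $p_1$ and $p_2$ differ on $\Gamma_{p_1}\cap\Gamma_{p_2}$ by an element of $\fd$. After correcting one of them by this element, they glue to a primitive on every $K_e$. So $\psi_i$ is a coboundary, and moves make all the $\psi_i$ zero. They remain zero below.

\smallskip\noindent\emph{Step 2: distinct nonadjacent vertices.}
Let $\bar q_{ps}$ be the image of $q_{ps}$ in $(\End F_p/\K)\otimes(\End F_s/\K)$. Apply \eqref{E:far} to the new pair. For $A_\alpha\ne1$, Lemma \ref{L:der} shows that $\sigma^\alpha$ agrees on $\Gamma_p$ with an element of $\fd$. Hence $\bar q_{ps}$ is an element $r_p$ of $(\End F_p/\K)\otimes\fl$ that does not depend on $s\in\Gamma_p$.

By symmetry, $r_p\in\fl\otimes\fl$ and $r_p=-r_s^{21}$ for $s\in\Gamma_p$. Any two graphs $\Gamma_p,\Gamma_{p'}$ have a common vertex. So all the $r_p$ equal one antisymmetric tensor. Subtract the corresponding cocycle in $\Lambda^2\fl$ and then apply local moves. Now $q_{ps}=0$ whenever $s\in\Gamma_p$.

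\smallskip\noindent\emph{Step 3: adjacent vertices.}
Let $ps$ be an edge, and choose a grid edge $st$ with $t\ne p$. Then $t\in\Gamma_p$. For $v\in F_s$ and $w\in F_t$ we have $[v,w]=\langle v,w\rangle z$, where the pairing is perfect and $z$ spans $Z_{st}$. Define $\sigma\in\End F_s$ by $\varphi_p(v,w)=\langle\sigma v,w\rangle z$. For $u\in F_p$, let $\rho(u)z$ be the component of $q(u,z)$ in $F_p\,z$.

Evaluate \eqref{E:key} on $K_{ps}\otimes F_t$ and take the component in $F_p\,z$. Since $q_{pt}=0$, the only contributions come from $\{w,q(u,v)\}$, $q(u,[v,w])$ and $u\,\varphi_p(v,w)$. They give
\[
q_{ps}=\rho\otimes1-1\otimes\sigma\qquad\text{on }K_{ps}.
\]
After local moves, $q_{ps}$ vanishes on $K_{ps}$. Adding $d\tau$ for a suitable $\tau:Z_{ps}\to F_pF_s$ then makes $q_{ps}=0$, and changes no other component.

\smallskip\noindent\emph{Step 4: equal vertices.}
Choose a grid edge $st$, with $z$ as above. For $u\in F_s$ and $w\in F_t$ write $q(u,z)=\rho(u)z$ and $\varphi_s(u,w)=\langle\sigma u,w\rangle z$. For $u,u'\in F_s$, equation \eqref{E:key} on $(u,u',w)$ reads
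\[
\partial_w\,q(u,u')=\rho(u)\langle u',w\rangle-\rho(u')\langle u,w\rangle-u\langle\sigma u',w\rangle+u'\langle\sigma u,w\rangle,
\]
where $\partial_w$ is the derivation of $SF_s$ extending $\langle\cdot,w\rangle$. Euler's identity gives $2q_{ss}=-\eps_s\wedge(\rho+\sigma)$ on $\Lambda^2F_s$. A move removes this component. Now $q$ vanishes on $\Lambda^2\n_1$.

\smallskip\noindent\emph{Step 5: removing the $\varphi_p$.}
Let $e=st$, with $s$ even. The bracket on $F_s\otimes F_t$ is the tensor product of a map on $F_0\otimes F_0^*$ and a perfect pairing on $U\otimes U^*$. The kernel of the latter is spanned by decomposable tensors. So $K_e$ is spanned by its elements
\[
\kappa=\sum_jv_j\otimes w_j\in(F_0\otimes a)\otimes(F_0^*\otimes a^*),\qquad a\in U,\ a^*\in U^*.
\]
Given such a $\kappa$ and any vertex $p$, there is $u\in F_p$ that commutes with the $v_j,w_j$ and is not in their span. Indeed, for $p$ even take $0\ne u\in F_0\otimes b$, where $b\notin\K a$ and $a^*$ vanishes on $g_0b,g_1b,g_2b$. The odd case is symmetric. On $u\otimes\kappa$, equation \eqref{E:key} becomes
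\[
0=u\,\varphi_p(\kappa)+\sum_jv_j\,\varphi_s(w_j,u)+\sum_jw_j\,\varphi_t(u,v_j)\qquad\text{in }\n_1\otimes\n_2 .
\]
Hence $\varphi_p(\kappa)=0$. So $\varphi_p=d\sigma$ for some $\sigma$ supported on $\n_2$. The corresponding moves give $\Phi=0$ and do not change $q$ on $\Lambda^2\n_1$.

Finally, $q$ is a cocycle with values in $\n_2\n\subset S^2\n$, whose heights are at least $3$. It is a coboundary by Lemma \ref{L:quad}.
\end{proof}

\subsection{Proof of Theorem \ref{T:elim}}

We have $C^\bullet(\n,\A(\g))_0=\A(V\oplus\fd)\otimes\cC$. Let $(D_j)$ be the basis of $\fd$, and let $\partial_j$ be the corresponding partial derivatives. Since $V$ commutes with $\n$, the differential is
\[
d(f\otimes c)=f\otimes dc-\sum_j\partial_jf\otimes D_j\wedge c .
\]
Filter by the polynomial degree in $\n$. This filtration is finite. The first page of the spectral sequence consists of the spaces $\A(V\oplus\fd)\otimes H^{i,k}$, and its differential is induced by the sum over $j$.

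By Lemmas \ref{L:der}--\ref{L:inj} and Proposition \ref{P:key}, the only groups $H^{i,k}$ with $i\le2$ that can be nonzero are
\[
H^{0,0}=\K,\qquad H^{1,1}=\fd,\qquad H^{2,2}=\Lambda^2\fd,\qquad H^{2,1}=J.
\]
Moreover $\Lambda^3\fd$ injects into $H^{3,3}$. The row $i=k$ is therefore the beginning of the de Rham complex in the variables $\fd$, with parameters in $V$. Its cohomology in degrees $0,1,2$ is $\A(V),0,0$. Since $\fd\otimes J$ injects into $H^{3,2}$, the kernel on $\A(V\oplus\fd)\otimes J$ is $\A(V)\otimes J$.

These last classes are represented by cocycles with values in the $\g$-submodule $\A(V)\n$, and nothing remains in degree $1$ to cancel them. So the inclusion of this submodule induces the stated isomorphism in degree $2$.\qed

\section{The Lie algebra of a Diophantine equation}

\subsection{Construction}

Let $P=\sum_{|\alpha|\le r}P_\alpha m^\alpha\in\Z[m_1,\dots,m_\nu]$, where $|\alpha|=\alpha_1+\dots+\alpha_\nu$. Let $V$ have the basis $y,z_0,\dots,z_\nu,x$, and let $Y$ be the span of $y,z_0,\dots,z_\nu$. We write endomorphisms of $V$ as derivations of $SV$. Let $\fh$ be spanned by
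\[
h_1=x\partial_x,\qquad h_2=y\partial_y,\qquad h_3=\sum_{j=1}^\nu z_j\partial_{z_j},
\]
and let $\fu$ be spanned by
\[
a_j=z_j\partial_y\ \ (1\le j\le\nu),\qquad b_i=x\partial_{z_i}\ \ (0\le i\le\nu),\qquad c=x\partial_y .
\]
The only nonzero brackets between these generators of $\fu$ are $[b_j,a_j]=-[a_j,b_j]=c$. The $b_i$ and $c$ span the abelian algebra $N=\{N_\eta=x\partial_\eta:\eta\in Y^*\}$.

Give $a_j,b_i,c$ the bidegrees $(1,0),(0,1),(1,1)$. Let $\bar\U$ be the quotient of $\U\fu$ by the sum of all components whose bidegree has an entry at least $2$. It has the basis
\begin{equation}\label{E:basis}
1,\quad a_j,\quad b_i,\quad a_jb_i,\quad c .
\end{equation}
Take the free $\bar\U$-module on generators $w_\alpha$, for $\alpha\in\N^\nu$ with $|\alpha|\le r$. Make it a module over $\fh\ltimes\fu$ by giving each $w_\alpha$ the weights $-2,1,0$ for $h_1,h_2,h_3$. Let $W$ be its quotient by the relations
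\begin{equation}\label{E:rel}
c\,w_{\alpha+e_j}=a_jb_j\,w_\alpha\quad(|\alpha|<r,\ 1\le j\le\nu),\qquad\sum_\alpha P_\alpha\,c\,w_\alpha=0 .
\end{equation}
Here $e_j$ is the $j$th unit vector. The relations are $\fh$-weight vectors killed by $\fu$, so they span a submodule. The $h_1$-weight decomposition is $W=W_{-2}\oplus W_{-1}$, and $W_{-1}$ is spanned by the $b_iw_\alpha$, $a_jb_iw_\alpha$ and $cw_\alpha$.

Put $\fl=(\fh\ltimes\fu)\ltimes W$, with $W$ abelian and acting trivially on $V$. It acts faithfully on $E=V\oplus W\oplus\K$, where $w\in W$ sends $1\in\K$ to $w$. The $h_i$ are diagonalizable with integer eigenvalues, and $\fu\ltimes W$ acts nilpotently. So $\fl$ is the Lie algebra of an algebraic group $L\subset GL(E)$, the product of a split torus and $\exp(\fu\ltimes W)$.

Let $\n,\ft,J$ be given by Theorem \ref{T:elim}. The $h_i$ act diagonally on $J$ with integer eigenvalues. Choose an integer $M\ge2$ such that all eigenvalues of $h_1$ on $J$ are greater than $-M$. \emph{From now on, $h_3$ acts on $V$ as}
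\[
\sum_{j=1}^\nu z_j\partial_{z_j}-\frac1M\,\id_V .
\]
This twists the module $V$ by a character of $\fl$. With this action, define
\[
\g_P=(\fl\times\ft)\ltimes(V\times\n).
\]
It is solvable and has rational structure constants.

\begin{lemma}\label{L:size}
There is an integer $n_0(\nu,r)$ with the following property. Given $P$ and $n\ge n_0(\nu,r)$, one can compute $M$ and the structure constants of a choice of $\g_P$ of dimension $n$.
\end{lemma}
\begin{proof}
The group $L$ is parametrized by explicit Laurent polynomials. Their number, their degrees and the number of variables are bounded in terms of $\nu$ and $r$. Generators of the ideal of $L$ are computed by Gr\"obner elimination, and their degrees are bounded in terms of the same data \cite{Dub}. The rest of the construction is linear algebra over $\Q$, and $\dim F$ and the number of labels are bounded.

With two chords for each label, $\dim\g_P=(\dim F+3)\ell^2+O(1)$. Choose the largest even $\ell$ for which this is at most $n$. The missing $O(\ell)$ dimensions are supplied by further chords labelled $\K\,\id$, each of which adds one dimension. For large $\ell$ there is room for them, since the number of chords allowed in \S\ref{S:graph} grows like $\ell^2$.
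\end{proof}

\subsection{The theorem}

\begin{theorem}\label{T:count}
Let $\g=\g_P$.
\begin{enumerate}
\item For $k\ge2$, the dimension of $H^2(\g,S^k\g)$ is the number of $m\in\N^\nu$ with $P(m)=0$ and $M|m|=k$.
\item Every class in these groups has a representative $\gamma$ that takes values in $S^kV$ and vanishes when one argument lies in $V$. In particular $[\gamma,\gamma]=0$.
\item If $P$ has no zero in $\N^\nu\setminus\{0\}$, then $H^2(\g,\A(\g)_{\ge2})=0$, for moderate series as well as for polynomials.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\g_1=(\fh\ltimes\fu)\ltimes V$, so that $\g/\n=(\g_1\ltimes W)\times\ft$. Write $\A'=\A(V)_{\ge2}$.

\smallskip\noindent\emph{Step 1: removing $\n$.}
We claim that $(S^kV\otimes J)^{\fl}=0$ for $k\ge1$. Let $f=\sum_jx^jf_j$ be a nonzero invariant, with $f_j\in S^{k-j}Y\otimes J$. Take the largest $j$ with $f_j\ne0$. The coefficient of $x^{j+1}$ in $N_\eta f$ is $\partial_\eta f_j$. So $f_j$ is constant and $j=k$. Invariance under $h_1$ shows that $f_k\in J$ has weight $-k$, whence $k<M$. But the eigenvalues of $h_3$ on $S^kV\otimes J$ lie in $\Z-k/M$, so $M$ divides $k$. This proves the claim.

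Apply the Hochschild--Serre spectral sequence \cite{HS} of the ideal $\n$ to the subcomplex of $\ft$-weight zero. Theorem \ref{T:elim} and the claim show that inflation is an isomorphism
\[
H^2(\g/\n,\A')\cong H^2(\g,\A(\g)_{\ge2}).
\]

\smallskip\noindent\emph{Step 2: $H^\bullet(\g_1,\A')=0$.}
Work in $h_1$-weight zero. The Hochschild--Serre spectral sequence of the subalgebra $N$ has first page $H^i(N,\Lambda^j(\g_1/N)^*\otimes\A')$. All $h_1$-weights of $\g_1/N$ are zero, except for that of $x$, which is $1$. So $\Lambda^j(\g_1/N)^*$ is an extension of trivial $N$-modules of weights $0$ and $-1$.

It therefore suffices to consider $C^\bullet(N,\A(V))$ in the weights $e=0,1$. In degree $i$ this complex is $x^{e+i}\A(Y)\otimes\Lambda^iN^*$, and its differential is $x$ times the de Rham differential in the variables $Y$. Its only cohomology is $\K x^e$, of polynomial degree at most $1$. The part of order at least $2$ is thus exact.

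\smallskip\noindent\emph{Step 3: reduction to cocycles linear in $W$.}
The complex of $\g_1\ltimes W$ is the direct sum of the complexes $C^{\bullet-j}(\g_1,\Hom(\Lambda^jW,\A'))$. Restrict to $\fh$-weight zero. The $h_1$-weights of $W$ are negative and those of $\A'$ are nonnegative. So $\Hom(\Lambda^jW,\A')$ has no part of weight zero for $j\ge1$. With Step 2, this shows that $H^0$ and $H^1$ of $\g_1\ltimes W$ vanish. The factor $\ft$ then does not change $H^2$.

Hence $H^2(\g/\n,\A')$ is the space of bilinear maps $\gamma:\g_1\times W\to\A'$ of $\fh$-weight zero that satisfy
\begin{equation}\label{E:coc}
\xi\cdot\gamma(\xi',w)-\gamma(\xi',\xi w)-\xi'\cdot\gamma(\xi,w)+\gamma(\xi,\xi'w)=\gamma([\xi,\xi'],w).
\end{equation}
There are no coboundaries to divide by. The equation holds separately in each polynomial degree, so assertion 3 will follow from assertion 1.

\smallskip\noindent\emph{Step 4: from a cocycle to zeros of $P$.}
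Let $\gamma$ have polynomial degree $k\ge2$. By its $h_1$-weight, $\gamma$ is supported on $(N\oplus\K x)\times W_{-1}$ and takes values in $S^kY$. Equation \eqref{E:coc} with $\xi\in N$ and $\xi'\in Y$ gives $\gamma(x,\cdot)=0$. As a bivector field, $\gamma$ thus has coefficients that depend only on the variables $V$, and it contains no derivative in these variables. This proves assertion 2.

Now take $\xi,\xi'\in N$ in \eqref{E:coc}. For $w\in W_{-1}$ it says that the $1$-form $\eta\mapsto\gamma(N_\eta,w)$ is closed. So there is a unique $G(w)\in S^{k+1}Y$ with
\[
\gamma(N_\eta,w)=\partial_\eta G(w)\qquad(w\in W_{-1}).
\]
For $w\in W_{-2}$ it says that $\eta\mapsto G(N_\eta w)$ is closed. So there is a unique $G(w)\in S^{k+2}Y$ with
\[
G(N_\eta w)=\partial_\eta G(w)\qquad(w\in W_{-2}).
\]
Taking $\xi=a_j$, $\xi'=N_\eta$ and $w\in W_{-1}$ gives $\partial_\eta\big(a_jG(w)-G(a_jw)\big)=0$. Hence $G(a_jw)=a_jG(w)$ on $W_{-1}$.

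By uniqueness, the map equal to $x^{-1}G$ on $W_{-1}$ and to $x^{-2}G$ on $W_{-2}$ preserves $\fh$-weights. The $h_2$-weight of $w_\alpha$ shows that $G(w_\alpha)=yf_\alpha$, where $f_\alpha\in\K[z_0,\dots,z_\nu]$ is homogeneous of degree $k+1$. Its $h_3$-weight shows that $f_\alpha$ is a combination of the monomials
\begin{equation}\label{E:mon}
z_0^{k+1-|m|}z_1^{m_1}\cdots z_\nu^{m_\nu},\qquad |m|=k/M .
\end{equation}
The formulas above give
\[
G(b_iw_\alpha)=y\,\partial_{z_i}f_\alpha,\qquad G(cw_\alpha)=f_\alpha,\qquad G(a_jb_iw_\alpha)=z_j\partial_{z_i}f_\alpha .
\]
Put $\theta_j=z_j\partial_{z_j}$. The relations \eqref{E:rel} become
\[
f_\alpha=\theta^\alpha f_0,\qquad P(\theta_1,\dots,\theta_\nu)f_0=0 .
\]
So $f_0$ determines $\gamma$, and $f_0$ is a combination of the monomials \eqref{E:mon} with $P(m)=0$.

\smallskip\noindent\emph{Step 5: from zeros of $P$ to a cocycle.}
Let $f_0$ be such a combination. For $Q$ in the list \eqref{E:basis} put
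\[
\widetilde G(Qw_\alpha)=Q\big(x^{-2}y\,\theta^\alpha f_0\big)\in SV[x^{-1}].
\]
This respects \eqref{E:rel}, so it defines an $\fh$-equivariant linear map on $W$. Its coboundary $\gamma(\xi,w)=\xi\cdot\widetilde G(w)-\widetilde G(\xi w)$ satisfies \eqref{E:coc} and vanishes for $\xi\in\fh\oplus V$.

Let $\xi$ be one of the generators of $\fu$, and let $w=Qw_\alpha$. If both entries of the bidegree of $\xi Q$ are at most $1$, then $\gamma(\xi,w)=0$. Otherwise $\gamma(\xi,w)=\xi Q(x^{-2}y\,\theta^\alpha f_0)$. This is zero if the first entry is $2$, and it has no pole if the second entry is $2$. So $\gamma$ takes values in $S^kV$, and Step 4 applied to $\gamma$ returns $f_0$. This proves assertion 1.
\end{proof}

\section{Deformations of enveloping algebras}

\begin{prop}\label{P:aff}
If $H^2(\g,S^k\g)=0$ for all $k\ge2$, then every formal deformation of $\U\g$ is affine.
\end{prop}
\begin{proof}
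Let $B\subset\U\g$ be the image of $\bigoplus_{k\ge2}S^k\g$ under symmetrization. For any lift $\iota$, the deformed algebra is $(\K1\oplus\iota\g\oplus B)[[t]]$. Suppose that, for some $j\ge1$,
\[
[\iota u,\iota v]=\iota\mu(u,v)+\beta(u,v)1+t^jq(u,v),\qquad q(u,v)\in B[[t]],
\]
where $\mu$ reduces to the bracket of $\g$ modulo $t$. This always holds for $j=1$. The $B$-component of the Jacobi identity modulo $t^{j+1}$ says that $q|_{t=0}$ is a cocycle of $\g$ with values in $B$. It equals $d\sigma$ for some $\sigma:\g\to B$. The lift $\iota-t^j\sigma$ then satisfies a relation of the same form with $j+1$ in place of $j$. These lifts converge $t$-adically to the required one.
\end{proof}

In the other direction, Poisson deformations are quantized in \cite[\S6]{BMP} by Kontsevich's formula. For the cocycles of Theorem \ref{T:count} a direct construction is enough.

\begin{prop}\label{P:nonaff}
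Let $\g=\fq\ltimes V$ with $V$ abelian. Let $\gamma$ be a $2$-cocycle of $\fq$ with values in $S^kV$, $k\ge2$, whose class in $H^2(\g,S^k\g)$ is nonzero. Then $\U\g$ has a deformation that is not affine.
\end{prop}
\begin{proof}
Let $\mathfrak G$ be the extension of $\fq[t]$ by the abelian Lie algebra $SV[t]$ defined by the cocycle $t\gamma$. Its enveloping algebra over $\K[t]$ is free over $S(SV)[t]$, with the ordered monomials in $\fq$ as a basis. The kernel of the multiplication map $S(SV)\to SV$ is stable under $\fq$. So the quotient of $\U\mathfrak G$ by the ideal that this kernel generates is free over $SV[t]$, with the same basis.

The completion of this quotient is a deformation of $\U\g$ with a lift satisfying $[\iota u,\iota v]=\iota[u,v]+t\gamma(u,v)$. A change of lift changes $\gamma$, to first order in $t$, by a coboundary with values in $\U\g$. If the deformation were affine, $\gamma$ would be cohomologous in $\U\g\cong S\g$ to a cocycle with values in $\K\oplus\g$. Its class in $H^2(\g,S^k\g)$ would then vanish.
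\end{proof}

\section{Linearization of Poisson structures}

\subsection{A convergence criterion}

\begin{prop}\label{P:conv}
If $H^2(\g,\A(\g)_{\ge2})=0$ for moderate series, then $\g$ is formally and analytically nondegenerate.
\end{prop}
\begin{proof}
Each $H^2(\g,S^k\g)$ with $k\ge2$ is a direct summand of this group, so it vanishes. For each $k\ge2$ choose, among the $2$-cocycles of degree $k$ and norm at most $1$, one whose smallest primitive has the largest norm. The sum of these cocycles is moderate, so it has a moderate primitive. Hence there are constants $C,p$ such that every $2$-cocycle $q$ of degree $k\ge2$ has a primitive of norm at most $Ck^p|q|$.

Let $\pi_0+B_j$ be a Poisson structure with $B_j$ of order greater than $2^j$, starting with the given structure for $j=0$. Let $B_j'$ be the part of $B_j$ of degree at most $2^{j+1}$. Since $[B_j,B_j]$ has order greater than $2^{j+1}$, the Jacobi identity shows that $B'_j$ is a cocycle. Choose a vector field $X_j$ in the same degrees, satisfying the bound above, with $L_{X_j}\pi_0=-B_j'$. Then $\exp(L_{X_j})(\pi_0+B_j)=\pi_0+B_{j+1}$, where
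\begin{equation}\label{E:newton}
B_{j+1}=B_j-B_j'+\sum_{i\ge1}L_{X_j}^i\Big(\frac{B_j}{i!}-\frac{B_j'}{(i+1)!}\Big)
\end{equation}
has order greater than $2^{j+1}$. The products $\exp(L_{X_j})\cdots\exp(L_{X_0})$ converge formally. This proves formal nondegeneracy.

Suppose now that $B_0$ converges. Put $|f|_\rho=\sum_k|f_k|\rho^k$. This norm is submultiplicative, and $|\partial f|_{\rho-\eta}\le|f|_\rho/\eta$ for each partial derivative $\partial$. So there is $C_0$ such that $|L_Xf|_{\rho-\eta}\le C_0|X|_\rho|f|_\rho/\eta$ for functions and bivector fields $f$. Applying this $i$ times with $\eta/i$ gives
\begin{equation}\label{E:lie}
\frac1{i!}|L_X^if|_{\rho-\eta}\le\vartheta^i|f|_\rho,\qquad\vartheta=\frac{eC_0|X|_\rho}{\eta}.
\end{equation}
Put $\eta_j=\frac1{16}(\frac34)^j$, $\rho_0=1$ and $\rho_{j+1}=\rho_j-2\eta_j$. Then $\rho_j>\frac12$ for all $j$. Let $\beta_j=|B_j|_{\rho_j}$, and let $\vartheta_j$ be the value of $\vartheta$ for $X_j,\rho_j,\eta_j$. We have
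\[
\vartheta_j\le eC_0C\,2^{(j+1)p}\beta_j/\eta_j .
\]
If $\vartheta_j\le\frac13$, then \eqref{E:newton} and \eqref{E:lie} give $|B_{j+1}|_{\rho_j-\eta_j}\le2\beta_j$. Using the order of $B_{j+1}$ we obtain
\[
\beta_{j+1}\le2(1-\eta_j)^{2^{j+1}}\beta_j\le2\exp\big(-\tfrac18(\tfrac32)^j\big)\beta_j .
\]
The product of the first $j$ of these factors decreases faster than any geometric sequence. So, if $\beta_0$ is small enough, induction gives $\vartheta_j\le3^{-j-1}$ for all $j$.

We may assume that $\beta_0$ is this small. Indeed, multiplying the term of degree $k$ of a Poisson structure by $\lambda^{k-1}$, with $\lambda>0$, amounts to a homothety and a constant factor, and does not affect linearizability. By \eqref{E:lie}, the image of a coordinate function under $\exp(L_{X_j})\cdots\exp(L_{X_0})$ then has norm at most $\prod_i(1-3^{-i-1})^{-1}$ at radius $\frac12$, for every $j$. The formal limit satisfies the same bound, so it converges.
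\end{proof}

\subsection{The theorem}

\begin{theorem}\label{T:main}
For $P\in\Z[m_1,\dots,m_\nu]$ the following are equivalent, over $\mathbb R$ and over $\mathbb C$.
\begin{enumerate}
\item $P$ has no zero in $\N^\nu\setminus\{0\}$.
\item $\g_P$ is formally nondegenerate.
\item $\g_P$ is analytically nondegenerate.
\item Every formal deformation of $\U\g_P$ is affine.
\end{enumerate}
\end{theorem}
\begin{proof}
If 1 holds, then 2, 3 and 4 follow from Theorem \ref{T:count} and Propositions \ref{P:conv} and \ref{P:aff}.

Suppose that $P(m)=0$ with $m\ne0$. Theorem \ref{T:count} gives a cocycle $\gamma$ of degree $M|m|\ge2$ that is not exact and satisfies $[\gamma,\gamma]=0$. By Lemma \ref{L:nonlin}, the polynomial Poisson structure $\pi_0+\gamma$ is not formally linearizable. So 2 and 3 fail. Proposition \ref{P:nonaff}, with $\fq=(\fl\times\ft)\ltimes\n$, shows that 4 fails.
\end{proof}

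\subsection{Applications}

\begin{cor}\label{C:undec}
There is an integer $n_0$ such that, for each $n\ge n_0$, none of the following properties of an $n$-dimensional solvable Lie algebra $\g$, given by rational structure constants, can be decided by an algorithm:
\begin{enumerate}
\item $\g$ is formally nondegenerate;
\item $\g$ is analytically nondegenerate;
\item every formal deformation of $\U\g$ is affine;
\item $HH^2(\U\g,\U\g)$ is finite-dimensional.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\Sigma\subset\N$ be recursively enumerable and not recursive, and let $P(a,m)$ represent it. Add a variable on which $P$ does not depend. Then $P(a,\cdot)$ has infinitely many zeros if $a\in\Sigma$, and none otherwise. The number of variables and the degree are bounded independently of $a$. For each sufficiently large $n$, Lemma \ref{L:size} therefore computes from $a$ an algebra $\g_{P(a,\cdot)}$ of dimension $n$. By Theorems \ref{T:main} and \ref{T:count} and formula \eqref{E:CE}, each of the four properties holds for this algebra exactly when $a\notin\Sigma$.
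\end{proof}

\begin{cor}\label{C:zfc}
One can construct a solvable Lie algebra over $\Q$ whose analytic nondegeneracy is equivalent to the Riemann hypothesis. One can construct another which, if ZFC is consistent, is analytically nondegenerate although ZFC does not prove this. The same statements hold for formal nondegeneracy.
\end{cor}
\begin{proof}
The Riemann hypothesis and the consistency of ZFC are each equivalent, provably in ZFC, to the unsolvability in natural numbers of a Diophantine equation that can be written down \cite{DMR}. Add an unused variable and apply Theorem \ref{T:main}, which is a theorem of ZFC. The second assertion then follows from G\"odel's second incompleteness theorem.
\end{proof}

\end{document}
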